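# Anharmonic soft modes in the easy plane pyrochlore antiferromagnet: an exact $T^{4/3}$ law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical easy plane pyrochlore antiferromagnet has only of order $N^{2/3}$ soft modes, and mode counting assigns them no bulk effect. We prove that in the thermodynamic limit both the free energy and the internal energy nevertheless contain a term in $T^{4/3}$, and we find its coefficient exactly. Each spin deviates from the nearest $\psi_2$ direction by an angle of order $T^{1/3}$. The limiting distribution of this angle is not Gaussian: it is the squared ground state of Montgomery's quartic oscillator. The proof covers the whole configuration space and assumes no ordered state.

This paper determines what the soft modes of the easy plane pyrochlore antiferromagnet contribute to its bulk thermodynamics. The model was introduced in Ref. [1] and later proposed for Er$_2$Ti$_2$O$_7$ [2]. Champion and Holdsworth [3] found planes of zero modes in the states now called $\psi_2$. They deduced a specific heat $1/2-O(1/L)$ for a sample of side $L$, and noted that the effect is not extensive. McClarty, Stasiak and Gingras [4] found the branches of ground states and evaluated the harmonic free energy of the $q=0$ states numerically. They also gave Monte Carlo evidence that the selection of $\psi_2$ survives as $L\to\infty$. Anisotropic exchange is treated in Refs. [5–7].

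We go beyond the harmonic term, with matching upper and lower bounds. The closest precedent we know is the $T^{4/3}$ term obtained for a diamond lattice magnet by Bergman *et al* [8], within a self-consistent approximation. Rigorous treatments of order by disorder, such as Ref. [9], control the free energy only to $o(T)$. The mapping of a chain onto a quantum oscillator and the mean field treatment of coupled chains are old ideas [10]. Here we prove that they become exact as $T\to0$, in a model with full cubic symmetry.

## The model and its ground states

We take a periodic cube of $N=16L^3$ spins, with $H=\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j$, $k_B=1$ and $\beta=1/T$. The easy planes are normal to $\mathbf n_1=(1,1,1)$, $\mathbf n_2=(-1,-1,1)$, $\mathbf n_3=(1,-1,-1)$ and $\mathbf n_4=(-1,1,-1)$. We write
$$S_i^\mu=\sqrt{2/3}\;n_i^\mu\cos(\theta_i-\alpha_\mu),\qquad \alpha_z=0,\quad \alpha_x=-\alpha_y=2\pi/3,$$
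and integrate with the measure $\prod d\theta_i$. Then $H=\sum_te_t-N$, where $e_t=\frac12|\sum_{i\in t}\mathbf S_i|^2$ for each tetrahedron $t$.

A bond has *type* $\mu$ if it is perpendicular to the $\mu$ axis. Such bonds join into straight chains. Put $\theta_{1,2}=x\pm d/2$, $\theta_{3,4}=y\pm d'/2$, $s=2\sin(d/2)$ and $s'=2\sin(d'/2)$. Then
$$6e=(s\sin x+\sqrt3s'\cos y)^2+(\sqrt3s\cos x+s'\sin y)^2+8\left(\cos x\cos\tfrac d2-\cos y\cos\tfrac{d'}2\right)^2.\tag{1}$$

The zeros of $e$ form four branches [4]. A *pure* state has four equal angles. A *$\mu$-mixed* state has angle $\theta$ on one bond of type $\mu$ and $R_\mu\theta=2\alpha_\mu-\theta$ on the other.

This list is complete. If $s=s'=0$, the state is pure or $z$-mixed. Otherwise the first two brackets in (1) give $8s^2\cos^2x=3s'^2-s^2$ and $8s'^2\cos^2y=3s^2-s'^2$. The third then gives $(s'^2-s^2)(3s^2+3s'^2-s^2s'^2)=0$, so $s^2=s'^2$. We may choose representatives with $\cos x=\cos y=-1/2$, and find $x=y=\pm2\pi/3$, $d'=\pm d$. These are the $x$- and $y$-mixed states.

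The six $\psi_2$ states are the pure states with $\theta\in(\pi/3)\mathbb Z$. We say that $\theta\in\alpha_\mu+\pi\mathbb Z$ has *colour* $\mu$. The six are related by symmetry, so consider $\theta=0$ and small deviations $u=(u_1,\dots,u_4)$. Equation (1) gives
$$e=\tfrac12q+v+c+\rho,\qquad q=d^2+d'^2,\quad v=\tfrac13(x^2-y^2)^2,\quad c=\tfrac1{\sqrt3}(x+y)dd'.\tag{2}$$
The remainder $\rho$ is a combination of $d^2$, $dd'$, $d'^2$ and $v$ with analytic coefficients that are $O(|u|^2)$. At harmonic order, a state of colour $\mu$ thus separates into chains of type $\mu$.

Define
$$\Lambda=\min_m\ \inf\operatorname{spec}\left[-\frac12\frac{d^2}{dX^2}+\frac13(X^2-m)^2\right].\tag{3}$$
The substitution $X=(3/8)^{1/6}t$ turns this operator into $3^{-1/3}$ times Montgomery's operator $-d^2/dt^2+(t^2/2-\alpha)^2$. The lowest eigenvalue of the latter has minimum $E_*\approx0.5698$ over $\alpha$ [11], attained at a unique point [12]. Hence $\Lambda=3^{-1/3}E_*\approx0.395$. Let $\Psi$ be the normalised ground state at the minimising $m$.

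Let $f$ and $\mathcal E$ be the free and internal energies per spin. Let $\phi_i$ be the signed deviation of $\theta_i$ from the nearest multiple of $\pi/3$. Our result is that, **as $T\to0$, uniformly in $L\ge1/T$,**
$$f=-1-\tfrac12T\ln(2\pi T)+\Lambda T^{4/3}+o(T^{4/3}),\tag{4}$$
$$\mathcal E=-1+\tfrac12T-\tfrac13\Lambda T^{4/3}+o(T^{4/3}),\tag{5}$$
$$T^{-1/3}\phi_i\ \text{ converges in distribution to }\ \Psi(X)^2\,dX.\tag{6}$$
In particular these hold when $L\to\infty$ first.

We write $\Delta=\beta(f+1)+\frac12\ln(2\pi T)$, so that (4) reads $\Delta\sim\Lambda T^{1/3}$. Constants $C$ depend only on their subscripts.

## A trial state of independent chains

We first bound $\Delta$ from above. Let $\psi\ge0$ be smooth, compactly supported and normalised in $L^2$. Let $P(X,X')$ be the Gaussian kernel of variance $T^{1/3}$. Cut each of the $4L^2$ chains of type $z$ at one bond. Independently on each chain set $\theta_i=T^{1/3}X_i$, where $X_i$ is the stationary Markov chain with two-site density
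$$\psi(X)P(X,X')\psi(X')/(\psi,P\psi).$$
By stationarity and two uses of Jensen's inequality, its relative entropy per step with respect to $P$ is
$$\left\langle\ln\frac{\psi(X)}{P\psi(X)}\right\rangle\le-\ln(\psi,P\psi)\le\tfrac12T^{1/3}\|\psi'\|^2 .$$

The increments $d/\sqrt T$ have mean zero and bounded moments. Consequently $\langle c\rangle=0$, $\beta\langle\rho\rangle=O(T^{2/3})$ and $\beta\langle v\rangle\sim\frac23T^{1/3}\operatorname{Var}_{\psi^2}(X^2)$. The cuts cost $O(T^{-1/3}/L)=O(T^{2/3})$ per spin.

As there are $N/2$ tetrahedra, the Gibbs variational principle bounds $\limsup T^{-1/3}\Delta$ by $\frac12\|\psi'\|^2+\frac13\operatorname{Var}_{\psi^2}(X^2)$. Minimising over $\psi$,
$$\limsup T^{-1/3}\Delta\le\Lambda.\tag{7}$$

## Spin wave calculations

The converse bound must allow for every ground state, periodic or not, and for the entropy of choosing among them. We reduce this to a calculation on two tetrahedra.

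### One tetrahedron

At a ground state the Hessian $G$ of $e$ has unit diagonal. On a bond of type $\mu$,
$$G_{ij}=\tfrac43\sin(\theta_i-\alpha_\mu)\sin(\theta_j-\alpha_\mu)-\cos(\theta_i-\theta_j).$$
For a pure state this gives
$$u\cdot Gu=\sum_\mu\lambda_\mu\Big(\tfrac12\sum_in_i^\mu u_i\Big)^2,\qquad\lambda_\mu=\tfrac83\sin^2(\theta-\alpha_\mu),\qquad\sum_\mu\lambda_\mu=4.$$
A $\mu$-mixed state gives the same form after $u$ is reversed on one bond of type $\mu$. Here $\lambda_\mu$ is unchanged and the other two coefficients are replaced by their mean.

Call one cubic axis vertical, say $z$, so that the tetrahedron has a lower and an upper bond. Minimising $u\cdot Gu$ over the upper bond leaves $\kappa(u_1\mp u_2)^2$ on the lower one. Minimising over just one upper site leaves a coefficient $\omega=1-p$ for the square of the other, where $p$ is the square of $G_{ij}$ on that bond.

Put $k=\lambda_z/2-1\in[-1,1/3]$, so that $\lambda_x\lambda_y=4k^2$. With $\theta$ the angle at any site of the tetrahedron, we obtain:

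| State | $\kappa$ | $p$ |
|---|---|---|
| pure | $2k^2/(1-k)$ | $k^2$ |
| $z$-mixed | $(1-k)/2$ | $k^2$ |
| $\nu$-mixed, $\nu\ne z$ | $\lambda_\nu(4-\lambda_\nu)/(4+\lambda_\nu)$ | $\lambda_\nu^2/16$ |

In each row $p\le\kappa\le1$.

### Two tetrahedra

Let two tetrahedra in ground states share a site $j$ with angle $\theta$. Distinguish them by a prime, and set $h(\kappa,\omega)=\kappa+\omega+\kappa\omega$. We claim that
$$h(\kappa,\omega')\,h(\kappa',\omega)>1\qquad\text{if }\theta\notin(\pi/3)\mathbb Z.\tag{8}$$
For these angles $0<p,p'<1$. Since $\kappa\ge p$ and $\kappa'\ge p'$, the left side is at least
$$1+p(1-2p)+p'(1-2p')+pp'\,[2+(1-p)(1-p')].$$
This proves (8) when $p=p'$, and when $p,p'\le1/2$.

The third row has $p\le4/9$. In the remaining case we may therefore suppose that $p=k^2>1/2$ and that the primed tetrahedron is in the third row. Then $\lambda_z<2/3$, so $2/3\le\lambda_\nu\le8/3$. It follows that $\kappa'\ge10/21$ and $\omega'\ge5/9$. The left side of (8) is then at least $(5+14p)(41-31p)/189\ge190/189$.

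By continuity the product in (8) is at least 1 at every angle. Each factor is at most 3, and hence at least $1/3$.

Next we count ground states. Let $t$ be the upper tetrahedron, with lower bond $(i,j)$, and let $t'$ be the lower tetrahedron. Suppose that $\theta_i$ and the two lower angles of $t'$ are known.

If these lower angles differ, they determine $t'$. If both equal $a$, then $\theta_j\in\{a,-a\}$, while $t$ requires $\theta_j\in\{\theta_i,R_x\theta_i,R_y\theta_i\}$. Two candidates survive only if they are $R_x\theta_i$ and $R_y\theta_i$, with $\theta_i\in\{0,\pi\}$. In this *ambiguous* case $j$ has colour $x$ or $y$, $t$ is mixed of a type other than $z$, and $t'$ is pure or $z$-mixed.

There are six choices of upward direction. Let $W_j$ be the product over them of $h(\kappa_t,\omega_{t'})$, divided by 4 for each ambiguous direction. By (8), $W_j>1$ away from the $\psi_2$ angles, uniformly on $|\phi_j|\ge r$ for each $r>0$.

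At a $\psi_2$ angle, let $\nu$ and $\nu'$ be the two axes other than the colour of $j$. The first table gives:

| The two tetrahedra | Product of the six $h$ | Ambiguous directions, at most |
|---|---|---|
| pure, pure | $1$ | 0 |
| pure, $\nu$-mixed | $\frac53\cdot2\cdot\frac74$ | 1 |
| $\nu$-mixed, $\nu$-mixed | $4\,(23/12)^4$ | 0 |
| $\nu$-mixed, $\nu'$-mixed | $(23/12)^2(91/24)^2$ | 2 |

Thus $W_j=1$ in the first row and $W_j\ge35/24$ in the others.

## An entropy bound

From now on all averages are in the Gibbs state. We expand its entropy by the chain rule, in the spirit of Ref. [13], and keep the remainder. A small $\delta>0$ is fixed before $T\to0$.

### Labels

Divide the circle into six central arcs $|\phi|<r_0$ and six gaps, with $r_0\in[\delta/2,\delta]$ chosen below. Divide each gap into a large odd number of equal arcs, shorter than $\delta$. This number depends only on $\delta$. The partition is invariant under each $R_\mu$. The *label* $\bar\theta_i$ is the centre of the arc containing $\theta_i$, and $u_i=\theta_i-\bar\theta_i$.

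We call a tetrahedron

- *regular* if its labels form a ground state and it lies more than two cubic cells from the faces of the sample;
- *clean* if it is regular and its labels form a $\psi_2$ state;
- *deep* if all 17 tetrahedra within two steps of it, itself included, are clean.

Let $\gamma_0=10^{-4}$ and $\gamma(r)=\min\{\gamma_0,\frac1{84}\inf_{|\phi|\ge r}\ln W\}$. This function is positive, non-decreasing and independent of $\delta$. Assign weights as follows: $\gamma_t=0$ if $t$ is deep; $\gamma_t=1$ if it is irregular; $\gamma_t=\gamma(r)$ if it is regular with labels at distance $r>0$ from $(\pi/3)\mathbb Z$; and $\gamma_t=\gamma_0$ otherwise.

For regular $t$ put $\tilde e_t=\frac12(1-\gamma_t)\,u\cdot Gu$, with $G$ evaluated at the labels. For irregular $t$ put $\tilde e_t=\frac12T|u|^2$. A deep tetrahedron has $\tilde e_t=q/2$. Every other regular tetrahedron satisfies
$$e_t-\tilde e_t\ge\tfrac12\gamma_te_t .\tag{9}$$
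For clean $t$ this follows from (2). In the other cases $G$ has rank three, and its kernel lies along a straight line of ground states. Taylor expansion about that line gives $e_t=\frac12u\cdot Gu\,(1+O(|u|))$, uniformly away from the $\psi_2$ states. So (9) holds if we first take $\delta$ small and then make the arcs in the gaps short enough.

For a quantity $A_t$ write $[A]=N^{-1}\langle\sum_{t\text{ deep}}A_t\rangle$. Define
$$V=[\beta v],\qquad\Theta=[\,|u|^2],\qquad Y=[\beta|u|^2q],\qquad U=\frac1N\sum_t\langle\gamma_t(1+\beta e_t)\rangle .$$

Let $\iota N$ be the mean number of irregular tetrahedra. Those with $e_t>\sqrt T$ contribute at most $\sqrt T\,U$ to $\iota$.

For the others we use the Łojasiewicz inequality [14]: on a compact analytic manifold, the distance to the zero set of an analytic function is bounded by a constant times a positive power of its modulus. Thus $e_t\le\sqrt T$ places $t$ within $CT^{a}$ of a ground state, for some $0<a\le1/2$. Away from the faces, $t$ is then regular unless one of its angles lies within $CT^a$ of an arc endpoint.

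Every endpoint moves at non-zero speed with $r_0$, because the number of arcs in a gap is odd. Averaged over $r_0$, the last event therefore has probability at most $C_\delta T^a\Pr(|\phi_i|\ge\delta/4)$. Also $\Pr(|\phi_i|\ge\delta/4)\le C_\delta(\Theta+U)$ for every $r_0$. We can thus choose $r_0$ so that
$$\iota\le C_\delta T^a(\Theta+U)+C/L.\tag{10}$$

### Ordering the sites

Order the tetrahedra lexicographically by the coordinates $(\pm x_\mu,\pm x_\nu,x_{\nu'})$ of their centres, with $(\mu,\nu,\nu')$ cyclic. This gives twelve orderings. In each, the first coordinate defines the upward direction.

Every site lies in exactly one lower bond. We list these bonds in the order of their tetrahedra, and list the two sites $(i,j)$ of each bond by the second coordinate. If $(i,j)$ is the lower bond of $t$, then $j$ is the third site of a tetrahedron $t'$ below it, and $i$ is the fourth site of another, $t''$.

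Suppose that $t,t',t''$ are regular. The earlier labels then determine $\bar\theta_i$, since the spins of a ground state sum to zero. They leave one candidate for $\bar\theta_j$, or two in the ambiguous case.

Consider the trial distribution that shares weight $1-T$ among the candidates and weight $T$ among all pairs of labels. Comparison with it bounds the conditional entropy of $(\bar\theta_i,\bar\theta_j)$ by
$$\ln2\,\Pr(\text{ambiguous})+2T+C_\delta\ln(1/T)\Pr(t,\ t'\text{ or }t''\text{ irregular}).\tag{11}$$

Now condition on all the labels. Let $\tilde e^{(l)}$ be $\tilde e$ minimised over all but its first $l$ sites. Then $\sum_t\tilde e_t=\sum_tw_t$, where
$$w_t=\tilde e^{(2)}_t+\big(\tilde e^{(3)}_{t'}-\tilde e^{(2)}_{t'}\big)+\big(\tilde e_{t''}-\tilde e^{(3)}_{t''}\big)\ge0 .$$
This quadratic form involves only $u_i$, $u_j$ and earlier sites. Let $\Pi_t$ be its Hessian in $(u_i,u_j)$. If the three tetrahedra are regular,
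$$\Pi_t\ge(1-\gamma_{\max})\begin{pmatrix}1+\kappa_t&\mp\kappa_t\\ \mp\kappa_t&\omega_{t'}+\kappa_t\end{pmatrix},$$
where $\gamma_{\max}$ is the largest of their weights. The displayed matrix has determinant $h(\kappa_t,\omega_{t'})$. In all other cases $\det\Pi_t\ge T^2/C$, where we use $h\ge1/3$ if only $t''$ is irregular.

Let $D_t$ be the mean relative entropy of the conditional law of $(u_i,u_j)$ with respect to the Gaussian proportional to $e^{-\beta w_t}$. Since $w_t\ge0$,
$$S(u_i,u_j\mid\text{labels, earlier sites})-\beta\langle w_t\rangle\le\ln(2\pi T)-\tfrac12\langle\ln\det\Pi_t\rangle-D_t.\tag{12}$$

A deep tetrahedron has two *chain bonds*, namely those whose type is its colour. For such a bond $b$, let $a_b$ be the value of $u$ at the earlier end, and $a_b+\sqrt T\xi_b$ the value at the later end. The *past* of $b$ consists of the labels and all sites before its later end.

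Let $K_b$ be the relative entropy of the law of $\xi_b$, given the past, with respect to the standard Gaussian. Let $D$ be $[K_b+K_{b'}]$, for the two chain bonds $b,b'$, averaged over the twelve orderings. When $t,t',t''$ are clean, the Gaussian in (12) makes the increments arriving at $i$ and $j$ independent, with variance $T$ on deep bonds. By the chain rule, the average of $\sum_tD_t$ is at least $ND$.

We add (11) and (12), sum over $t$ and average over orderings. Each site plays the part of $j$ once for each upward direction. Away from irregular tetrahedra, its determinants and ambiguities together contribute at most $-\frac1{24}\ln W_j$. The factors $1-\gamma_{\max}$ cost at most $6\sum_t\gamma_t$ in total.

Share $\frac1{24}\ln W_j$ equally between the two tetrahedra at $j$. A tetrahedron with $r>0$ receives at least $7\gamma(r)$. A regular tetrahedron with $r=0$ that is not clean receives at least $\frac1{12}\ln\frac{35}{24}>7\cdot17\gamma_0$. This pays for all tetrahedra within two steps of it. The net gain is at least $\sum_t\gamma_t$, up to a constant times the number of irregular tetrahedra.

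The total entropy is that of the labels plus that of $u$ given the labels. Using (9), we conclude that
$$\Delta\ge D+V+[\beta(c+\rho)]+\tfrac12U-C_\delta\,\iota\ln(1/T)-CT.\tag{13}$$

## Control of the remaining terms

We show that, for any $\varepsilon>0$, all sufficiently small $\delta$ satisfy
$$\Theta+Y+\big|[\beta c]\big|+[\beta|u|^2v]\le\varepsilon(D+V+U)+C_\delta\sqrt T\tag{14}$$
at low $T$. We may work in one ordering, whose relative entropy per spin is at most $12D$.

Let $\bar\xi_b$ and $\sigma_b^2$ be the mean and variance of $\xi_b$ given the past. Gaussians maximise entropy at fixed variance, so
$$\bar\xi_b^{\,2}+\sigma_b^2-1-\ln\sigma_b^2\le2K_b.\tag{15}$$
The entropy inequality $\langle A\rangle\le4K_b+4\ln\langle e^{A/4}\rangle_{\rm Gauss}$ gives, for every $\tau>0$,
$$\big\langle\min(\tau|\xi_b|^3,\xi_b^2)\mid\text{past}\big\rangle\le4K_b+C\tau.\tag{16}$$
Take $\tau=1$, and then $\tau=\sqrt T/2\delta$, noting that $\sqrt T|\xi_b|\le2\delta$. Conditionally on the past,
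$$\langle\xi_b^2\rangle\le C+4K_b,\qquad\sqrt T\langle|\xi_b|^3\rangle\le8\delta K_b+C\sqrt T,\qquad T\langle\xi_b^4\rangle\le16\delta^2K_b+C\delta\sqrt T.\tag{17}$$

For either chain bond, $|u|^2\le C(a_b^2+q+\sqrt v)$. Using $q\sqrt v\le\delta v+q^2/\delta$ and (17),
$$Y\le C\Theta+C\delta(D+V)+C\sqrt T.\tag{18}$$

For the cubic term, let $b'$ be the chain bond containing the last site of the tetrahedron. Up to a constant factor, $\beta c$ is $(x+a_{b'}+\frac12\sqrt T\xi_{b'})\xi_b\xi_{b'}$, and $(x+a_{b'})\xi_b$ belongs to the past of $b'$. By (15), (17) and the Cauchy–Schwarz inequality,
$$\big|[\beta c]\big|\le C\sqrt{YD}+C\delta D+C\sqrt T.\tag{19}$$

It remains to bound $\Theta$. The tetrahedra with a given coordinate $x_\mu$ form a square lattice, which we call a *sheet*. Its rows and columns are threaded by chains of type $\mu$.

Take a deep tetrahedron $t$ of colour $\mu$, and a square of side $n$ in its sheet with a corner at $t$. Condition on labels for which all tetrahedra along the four sides are deep. The changes in $u^2$ around the square sum to zero, so
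$$\sum_b\pm\big(2a_b\xi_b+\sqrt T\xi_b^2\big)=\sum_{\text{4 corners}}O\big(\sqrt{\beta v}+|u|\sqrt{\beta q}\big).$$
The terms $a_b(\xi_b-\bar\xi_b)$ are martingale differences, and hence orthogonal. By (15), $a_b^2\sigma_b^2\ge a_b^2/2-C\delta^2K_b$ and $a_b^2\bar\xi_b^{\,2}\le2\delta^2K_b$. Taking mean squares and using (17),
$$\sum_b\langle a_b^2\rangle\le C\sum_{\rm corners}\beta\langle v+|u|^2q\rangle+C_n\Big(\delta^2\sum_b\langle K_b\rangle+\sqrt T\Big).$$

On the two sides through $t$, each $a_b$ differs from the values on $t$ by a sum of increments. So $n|u|^2\le C\sum_ba_b^2+C_nT\sum_b\xi_b^2$ at $t$.

If the square is not entirely deep, it meets a clean tetrahedron of weight $\gamma_0$. Such $t$ contribute at most $C_n\delta^2U$ to $\Theta$. Summing over $t$,
$$n\Theta\le C(V+Y)+C_n\delta^2(D+U)+C_n\sqrt T.$$
Choosing $n$ large and then $\delta$ small, this combines with (18) and (19) to prove (14).

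Insert (10) and (14) into (13) and rename $\varepsilon$. We obtain
$$\Delta\ge(1-\varepsilon)(D+V)+\tfrac13U-C_\delta\sqrt T.\tag{20}$$
By (7), each of $D$, $V$ and $U$ is $O(T^{1/3})$. In particular, the fraction of tetrahedra that are not deep tends to zero.

## The self-consistent oscillator

Let $\zeta>0$, and let $g$ be bounded and Lipschitz. Define $\Lambda(\zeta,g)$ as in (3), with potential $\frac\zeta3(X^2-m)^2+g(X)$ and $m\ge0$. It is concave, hence continuous, in $\zeta$. Scaling gives $\Lambda(\zeta,0)=\zeta^{1/3}\Lambda$. With $X_i=T^{-1/3}\phi_i$, we prove that
$$\liminf\left\{T^{-1/3}(D+\zeta V)+\langle g(X_i)\rangle\right\}\ge\Lambda(\zeta,g).\tag{21}$$

### A test function

Let $F(X)=X^2$ for $|X|\le R$, continued along its tangents outside. Then $F'$ is bounded and Lipschitz, and $|F(X)-F(X')|\le|X^2-X'^2|$.

Given $\eta>0$, we construct $R$ and a bounded function $B(X,m)$, with bounded Lipschitz first derivatives, such that
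$$-\tfrac12(\partial_XB+B^2)+\tfrac\zeta3(F(X)-m)^2+g(X)\ge\Lambda(\zeta,g)-\eta\tag{22}$$
for all $X$ and all $m\ge0$.

For large $m$, choose a smooth $B_0$ supported in $[-1,1]$, with $-\frac12(B_0'+B_0^2)\ge\Lambda(\zeta,g)+\sup|g|$ near the origin. Put $B=B_0(X-X_m)+B_0(X+X_m)$, where $F(X_m)=m$ and $X_m>0$. If $m\ge m_0$ and $R^2\ge m_0$, convexity gives $|F(X)-m|\ge\sqrt{m_0}\,\big||X|-X_m\big|$. Hence (22) holds for all $m\ge m_0$, with $m_0$ independent of $R$.

For each $m\le m_0+1$, cap the potential $\frac\zeta3(X^2-m)^2+g$ at a large constant. As the cap is raised, the ground state energy converges to its uncapped value. We take it within $\eta/2$ of that value.

Let $B$ be the logarithmic derivative of the capped ground state. It is constant for large positive and large negative $X$. Its Riccati equation shows that $\partial_XB$ is Lipschitz, and gives (22) in a neighbourhood of $m$ for all large $R$.

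Finitely many such neighbourhoods cover $[0,m_0+1]$. The left side of (22) is concave in $B$, so a partition of unity in $m$ completes the construction.

### The quartic term

Fix $n$. A *patch* is an $n\times n$ array of tetrahedra in a sheet normal to $\mu$. Call it *good* if all tetrahedra within a sufficiently large distance $C_n$ are deep and of colour $\mu$. This is a property of the labels alone.

Let $\operatorname{Av}$ denote $(n^2N)^{-1}$ times the expected sum over good patches and their chain bonds. Each bond lies in at most $n^2$ good patches, and $\operatorname{Av}1\to1$.

For a bond $b$ in a patch, let $X$ be the value at one end. Let $m$ be the mean of $F$ over one site from each of the other $n-1$ parallel chains. By (17), moving any of these sites a bounded distance along its chain changes its value by $O(T^{1/6})$ in root mean square. We may therefore use one value of $F$ per chain: $A_k$ for row $k$ and $A'_l$ for column $l$.

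With bars denoting means,
$$\sum_{k,l}(A_k-A'_l)^2\ge n\sum_k(A_k-\bar A)^2+n\sum_l(A'_l-\bar A')^2 .$$
For a bond in row $k$ we have $A_k-\bar A=(1-1/n)(A_k-m)$, and similarly for columns. It follows that
$$T^{-1/3}V\ge\tfrac13(1-1/n)^2\operatorname{Av}(F(X)-m)^2-o(1).\tag{23}$$

### The entropy term

The twelve orderings form six pairs, obtained by reversing both signs. The members of a pair traverse every chain in opposite directions. We compare the two drifts, as in the time reversal of diffusions [15].

Orient $\xi_b$ by the first ordering of a pair. Let $B^\pm$ be $B(X,m)$ evaluated in the past of $b$ for the first and second ordering respectively. In each case $X$ is taken at the earlier end of $b$, and $m$ at sites a bounded distance back along the parallel chains.

Apply (15) and $\bar\xi^{\,2}\ge2T^{1/6}B\bar\xi-T^{1/3}B^2$ in both orderings. This gives
$$T^{-1/3}\operatorname{Av}\frac{K_b^++K_b^-}2\ge-\tfrac12T^{-1/6}\operatorname{Av}\{(B^--B^+)\xi_b\}-\tfrac14\operatorname{Av}\{(B^+)^2+(B^-)^2\}.\tag{24}$$
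To first order in the increments,
$$T^{-1/6}(B^--B^+)=\partial_XB\;\xi_b+\sum_{b'}Q_{b'}\xi_{b'} .$$
Here $b'$ runs over boundedly many bonds of the other chains, and the $Q_{b'}$ are bounded Lipschitz functions of the $X_i$. The Taylor remainder, multiplied by $\xi_b$, is at most a constant times $\sum\min(T^{1/6}|\xi|^3,\xi^2)$ over the bonds involved. Its average tends to zero by (16).

For any such coefficient $Q$,
$$\operatorname{Av}\{Q\,\xi_b\xi_{b'}\}=\delta_{bb'}\operatorname{Av}Q+o(1).$$
To see this, move the arguments of $Q$ back along their chains until they precede both bonds. The error vanishes, again by (16). Now condition on the past of the later bond. By (15) and $D\to0$, the averages of $\bar\xi^{\,2}$ and $|\sigma^2-1|$ tend to zero, which proves the assertion.

Averaging (24) over the six pairs therefore gives
$$T^{-1/3}D\ge-\tfrac12\operatorname{Av}(\partial_XB+B^2)-o(1).\tag{25}$$
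All sites are equivalent, so $\operatorname{Av}g(X)=\langle g(X_i)\rangle+o(1)$. Combine (23) and (25) with (22), constructed for the coupling $\zeta(1-1/n)^2$. Letting $\eta\to0$ and $n\to\infty$ proves (21).

### Free energy and angular distribution

Take $\zeta=1$ and $g=0$ in (21). Since $\varepsilon$ is arbitrary, (7) and (20) give (4). They also give
$$\limsup T^{-1/3}(D+V)\le\frac\Lambda{1-\varepsilon},\qquad\limsup T^{-1/3}U\le3\varepsilon\Lambda.\tag{26}$$

Use (21) with $\tau g$ in place of $g$, and let $\varepsilon\to0$ in (26). For either sign of $\tau$,
$$\liminf\ \tau\langle g(X_i)\rangle\ge\Lambda(1,\tau g)-\Lambda .$$
The lowest eigenvalue in (3) is simple and has a unique minimum in $m$. It diverges as $m\to\infty$, by the large $m$ construction above. First order perturbation theory therefore shows that the right side is $\tau\int g\Psi^2+o(\tau)$. Letting $\tau\to0$ from both sides proves (6).

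## Energy and specific heat

The error term in (4) cannot simply be differentiated, so we obtain the energy from a virial identity. We need two consequences of (26).

First, (21) with $g=0$ and $\zeta=1\pm\sqrt\varepsilon$ gives
$$T^{-1/3}V=\Lambda/3+O(\sqrt\varepsilon)+o(1).\tag{27}$$
Second, for every fixed $r>0$,
$$\frac1N\sum_t\big\langle(1+\beta e_t)\,\mathbf 1\{\max_{i\in t}|\phi_i|\ge r\}\big\rangle=o(T^{1/3}).\tag{28}$$
Indeed, for $\delta<r/2$ the left side is at most $U/\gamma(r/2)$, and $\varepsilon$ in (26) is arbitrary.

Let $\chi$ be smooth, odd and $\pi/3$-periodic, with $\chi(\theta)=\theta$ for $|\theta|\le\pi/12$. Put $\mathcal L=\sum_i\chi(\theta_i)\,\partial/\partial\theta_i$. Integration by parts and (28) give
$$\frac\beta N\sum_t\langle\mathcal Le_t\rangle=\langle\chi'(\theta_i)\rangle=1+o(T^{1/3}).\tag{29}$$
Near a $\psi_2$ state $\mathcal L=\sum u_i\,\partial/\partial u_i$, and (2) yields
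$$\mathcal Le-2e=2v+c+O\big(|u|^2(q+v)\big).\tag{30}$$

Moreover $|\mathcal Le|\le Ce$ everywhere. Near the $\psi_2$ states this follows from (2) and (30). At the other ground states $\mathcal L$ is tangent to the branch, because $\chi(R_\mu\theta)=-\chi(\theta)$. Hence $\mathcal L\sum_{i\in t}\mathbf S_i$ vanishes on the branch, and is $O(\sqrt e)$ nearby since $G$ has rank three. Away from the ground states the bound follows by compactness.

A tetrahedron that is not deep either has $\gamma_t\ge\gamma_0$ or has $|\phi_i|\ge\delta/2$ at its sites. By (26) and (28), these tetrahedra contribute $O(\varepsilon T^{1/3})$ per spin to $\beta\sum_t\langle\mathcal Le_t-2e_t\rangle$. By (14) and (30), the deep ones contribute $2V+O(\varepsilon T^{1/3})$. Equation (29) becomes
$$2\beta(\mathcal E+1)=1-2V+O(\varepsilon T^{1/3}).$$
Inserting (27) and letting $\varepsilon\to0$ proves (5).

It follows that the specific heat per spin obeys
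$$\frac{C_h}N=\frac12-\frac{4\Lambda}9\,T^{1/3}+o(T^{1/3}),\qquad\frac{4\Lambda}9\approx0.176,\tag{31}$$
when both sides are averaged over a temperature window $[T,bT]$, for any fixed $b>1$.

## Conclusion

The soft modes of the easy plane pyrochlore antiferromagnet have a bulk signature, even though the exact zero modes are subextensive. Equipartition acquires a $T^{1/3}$ correction with a known coefficient. Each spin is confined to within an angle of order $T^{1/3}$ of a $\psi_2$ direction, however large the sample. The fluctuations remain non-Gaussian as $T\to0$: restricting (3) to Gaussian wave functions centred at the origin would give $0.413$ in place of $0.395$.

For fixed $L$ and $T\to0$, counting one quartic mode on each of the $4L^2$ chains (compare Ref. [4]) gives a specific heat deficit $1/(16L)$. This agrees with the slope $0.063$ measured in Ref. [3]. Comparison with (31) suggests that the deficit stops falling at $L\approx0.36\,T^{-1/3}$. At the temperature $10^{-4}$ used there, this is $L\approx8$, just beyond the sizes simulated. This crossover is an estimate only, since our proof requires $L\ge1/T$.

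We have not proved (31) without the average over temperature. Nor have we addressed long range order among the six $\psi_2$ states, or the nature of the transition. In Er$_2$Ti$_2$O$_7$ anisotropic exchange removes the planes of zero modes and quantum fluctuations matter [5,6], so (31) is not a prediction for that compound. It would be interesting to know whether the present method can also fix the $T^{4/3}$ coefficient of the diamond lattice magnet [8], where the soft modes do not separate into chains.
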